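# Collectionwise-normal spaces with a point-countable base need not be paracompact

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is consistent with ZFC that there is a perfectly normal, collectionwise-normal space with a point-countable base which is not paracompact. This gives a consistent negative answer to a question arising from the "Classic Problems" of 1976.

The base of our space is $\sigma$-locally countable, and the space is para-Lindelöf. So we also get a consistent negative answer to the question of Fleissner and Reed whether collectionwise-normal para-Lindelöf spaces are paracompact.

## 1. Introduction

A $T_1$-space is *collectionwise-normal* if every discrete family of closed sets can be expanded to a disjoint family of open sets. Collectionwise normality turns many weak covering or base properties into paracompactness. It does so for metacompactness, by the Michael–Nagami theorem, and for developability, by Bing's theorem. We consider three old questions of this kind.

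1. Is every (perfectly normal) collectionwise-normal space with a point-countable base paracompact?
2. Is every collectionwise-normal para-Lindelöf space paracompact?
3. Is every collectionwise-normal space with a $\sigma$-locally countable base metrizable?

Here *para-Lindelöf* means that every open cover has a locally countable open refinement.

The first question is attached to Classic Problem II in the first volume of Topology Proceedings; see [Pe]. Nyikos raised it again in 2002, and Gruenhage [G, Section 5] reports that no consistency result was known in either direction. The second is due to Fleissner and Reed [FR], and is one of Watson's problems in [W]. For the third, see [FR] and [Bu]. As far as we know, all three have remained open.

The closest earlier examples each lack one of the hypotheses. Pol's space [Po] is perfectly normal, collectionwise-normal, first countable and not paracompact, but it has no point-countable base. Gruenhage [G] showed that it is a $D$-space, as spaces with a point-countable base are [AB]. Navy's para-Lindelöf spaces [N] and Fleissner's normal Moore space from CH [F] are normal but not collectionwise-normal. Balogh [Ba] constructed in ZFC a collectionwise-normal meta-Lindelöf space which is not paracompact, but his construction does not give a point-countable base.

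One space gives a consistent negative answer to all three questions.

**Theorem 1.1.** *There is a ccc poset which forces the existence of a zero-dimensional Hausdorff space $X$ of weight $\omega_1$ such that:*

(a) *$X$ is perfectly normal and collectionwise-normal;*

(b) *$X$ has a $\sigma$-locally countable, hence point-countable, base;*

(c) *$X$ is para-Lindelöf;*

(d) *$X$ is not paracompact. In fact, some open cover of $X$ has no $\sigma$-disjoint open refinement.*

No large cardinals are used. We do not know whether such a space exists in ZFC.

The points of $X$ are the strictly increasing $\omega$-sequences of countable ordinals. The topology is inherited from $Y^\omega$, where $Y$ is $\omega_1$ with a first countable topology finer than the order topology. Any such $Y$ gives (b), because each term of a sequence bounds the earlier ones. The difficulty is normality. With the order topology it fails already for increasing pairs: by pressing down, the closed sets $\{(\alpha,\alpha+1):\alpha<\omega_1\}$ and $\{(\alpha,\beta):\alpha<\beta,\ \beta\text{ a limit}\}$ cannot be separated.

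In Section 2 we isolate properties of $Y$ which remove this obstacle in every finite dimension. In Section 3 we show in ZFC that they imply (a)–(d). In Section 4 we force such a $Y$.

The use of sequences of countable ordinals, together with iterated stationarity, is borrowed from Fleissner [F] and Navy [N]. Perfectly normal refinements of the order topology in which the club filter controls the closed sets were studied by Hernández-Hernández and Ishiu [HI]. Forcing neighborhood bases with finite conditions and amalgamating isomorphic conditions is a standard technique.

The following notation will be used. "Club" and "stationary" always refer to $\omega_1$ with its usual order. Finite sets of ordinals are identified with their increasing enumerations, so $[C]^k$ is the set of increasing $k$-tuples from $C$. An indexed family $\{O_i:i\in I\}$ is a *$\Delta$-system* if there is a set $O_*$, its *root*, which is contained in every $O_i$ and satisfies $O_i\cap O_j=O_*$ for $i\ne j$. Disjoint families and families with one member are $\Delta$-systems.

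## 2. Club-like topologies and large clopen sets

Let $Y$ be the set $\omega_1$ with some topology. We call $Y$ *club-like* if the following hold.

**(Y1)** The topology is first countable, zero-dimensional, and finer than the order topology.

**(Y2)** Every stationary open set contains a clopen set which contains a club.

**(Y3)** Every club contains a club $C$ for which there are clopen sets $G_\xi\supset C\setminus(\xi+1)$, $\xi<\omega_1$, such that each point of $Y\setminus C$ has a neighborhood meeting $G_\xi$ for only finitely many $\xi$.

The order topology satisfies (Y1) and (Y2). The new ingredient is (Y3).

In this section and the next, $Y$ is a fixed club-like space. For each $\alpha$, fix a decreasing clopen neighborhood base $\{U_n(\alpha):n\in\omega\}$ at $\alpha$ with $U_n(\alpha)\subset\alpha+1$.

Let $Y_k=[\omega_1]^k$, as a subspace of $Y^k$. Thus $Y_0$ is a single point, and $Y_{k+1}$ is an open subspace of $Y\times Y_k$. Call $A\subset Y_k$ *null* if it misses $[C]^k$ for some club $C$, and *positive* otherwise. Call $A$ *large* if it contains $[C]^k$ for some club $C$. The null sets form a proper $\sigma$-ideal.

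For open $O\subset Y_{k+1}$, put
$$O[\alpha,n]=\bigcup\{W: W\text{ is open in }Y_k\text{ and }U_n(\alpha)\times W\subset O\}.$$
Then $(\alpha,t)\in O$ iff $t\in O[\alpha,n]$ for some $n$. The operation $O\mapsto O[\alpha,n]$ preserves finite intersections, so it takes $\Delta$-systems of open sets to $\Delta$-systems.

**Lemma 2.1.** *If $O\subset Y_{k+1}$ is open and positive, then for stationarily many $\alpha$ there is an $n$ such that $O[\alpha,n]$ is positive.*

*Proof.* Otherwise there is a club $D$ such that for each $\alpha\in D$, the set $\bigcup_nO[\alpha,n]$ misses $[C_\alpha]^k$ for some club $C_\alpha$. Let
$$C=\{\delta\in D:\delta\in C_\alpha\text{ for all }\alpha\in D\cap\delta\}.$$
Then $C$ is a club and $O$ misses $[C]^{k+1}$. ∎

The next lemma extends (Y2) to all finite dimensions. It is the reason for (Y3).

**Lemma 2.2.** *Every positive open subset of $Y_k$ contains a large clopen subset of $Y_k$.*

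*Proof.* This is trivial for $k=0$, and is (Y2) for $k=1$. Assume it for some $k\ge1$, and let $O\subset Y_{k+1}$ be open and positive.

By Lemma 2.1 and the induction hypothesis, there is a stationary set $S$, and for each $\alpha\in S$ a clopen neighborhood $V_\alpha$ of $\alpha$ and a large clopen $Q_\alpha\subset Y_k$, such that $V_\alpha\times Q_\alpha\subset O$. By (Y2), there is a clopen $P\subset\bigcup_{\alpha\in S}V_\alpha$ which contains a club. Choose a club $C\subset P$ such that

(i) $P\cap\delta\subset\bigcup\{V_\alpha:\alpha\in S\cap\delta\}$ for every $\delta\in C$;

(ii) $[C\setminus(\alpha+1)]^k\subset Q_\alpha$ for every $\alpha\in S$.

Here (i) is obtained by closing off, and (ii) by a diagonal intersection. Both pass to smaller clubs, so we may assume that $C$ comes with sets $G_\xi$ as in (Y3). Let
$$R=\bigcup_{\alpha\in S}(P\cap V_\alpha)\times\big(Q_\alpha\cap (G_\alpha)^k\big).$$
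Each of these rectangles is contained in $O$ and is clopen in $Y_{k+1}$. So $R$ is an open subset of $O$.

*Claim. If $(\beta,t)\in Y_{k+1}$, $\beta\in P$ and $t\in[C]^k$, then $(\beta,t)\in R$.*

Since $\beta<t_0\in C$, (i) gives $\alpha\in S\cap t_0$ with $\beta\in V_\alpha$. Every term of $t$ lies in $C\setminus(\alpha+1)$, so $t\in Q_\alpha\cap(G_\alpha)^k$. This proves the Claim.

In particular $[C]^{k+1}\subset R$, so $R$ is large. To see that $R$ is closed, let $(\beta,t)\in Y_{k+1}$ be in its closure. Then $\beta\in P$. If $t\in[C]^k$, the Claim applies. If not, some term of $t$ has a neighborhood meeting $G_\alpha$ for only finitely many $\alpha$. Then $(\beta,t)$ is in the closure of one of the rectangles, and hence belongs to that rectangle. ∎

**Lemma 2.3.** *If $\{O_i:i\in I\}$ is a $\Delta$-system of null open subsets of $Y_k$, then $\bigcup_{i\in I}O_i$ is null.*

*Proof.* Since $|Y_k|\le\omega_1$, we may pass to a subfamily with the same union and assume that $I\subset2^\omega$. For each $n$, consider the open sets
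$$\bigcup\{O_i:i(n)=0\}\quad\text{and}\quad\bigcup\{O_i:i(n)=1\}.$$
Their intersection is empty or equal to the root, so it is null. Positive open sets are large by Lemma 2.2, so one of the two sets is null.

Hence there is $j\in2^\omega$ such that $\bigcup\{O_i:i(n)\ne j(n)\}$ is null for every $n$. These countably many null sets, together with $O_j$ if $j\in I$, cover $\bigcup_iO_i$. ∎

**Lemma 2.4.** *Let $C$ be a club and $k\ge1$. Then $Y_k\setminus[C]^k$ is covered by a $\sigma$-discrete family of clopen subsets of $Y_k$, on each of which the first coordinate is bounded.*

*Proof.* Shrinking $C$, assume that $\min C\geq\omega$ and that $C$ comes with sets $G_\xi$ as in (Y3). Then
$$Y\setminus C=\bigcup_{n<\omega}(Y\setminus G_n).$$
The maximal intervals of $\omega_1\setminus C$ are bounded and open. Their traces on the clopen set $Y\setminus G_n$ partition it, so they form a discrete family of clopen subsets of $Y$.

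Take the preimages of these families under the $k$ coordinate projections. On each resulting set some coordinate is bounded, and therefore so is the first. ∎

**Proposition 2.5.** *Let $\{O_i:i\in I\}$ be a $\Delta$-system of open subsets of $Y_k$. Then $O=\bigcup_iO_i$ is the union of a $\sigma$-discrete family of clopen subsets of $Y_k$, each contained in some $O_i$.*

*Proof.* The case $k=0$ is trivial. Assume the result for $Y_k$, and let the $O_i$ be subsets of $Y_{k+1}$.

For each $\alpha$ and $n$, apply the induction hypothesis to $\{O_i[\alpha,n]:i\in I\}$ to get a family $\mathcal W_{\alpha,n}$. For $\gamma<\omega_1$, let
$$\mathcal E_\gamma=\{U_n(\alpha)\times W:\alpha\le\gamma,\ n\in\omega,\ W\in\mathcal W_{\alpha,n}\}.$$
This is a $\sigma$-discrete family of clopen subsets of $Y_{k+1}$. Each member lies in some $O_i$, and $\mathcal E_\gamma$ covers $\{s\in O:s_0\le\gamma\}$.

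If $O$ is null, let $R=\emptyset$. Otherwise some $O_i$ is positive by Lemma 2.3, and we use Lemma 2.2 to choose a large clopen $R\subset O_i$. In either case, $O\setminus R$ misses $[C]^{k+1}$ for some club $C$. Let $\mathcal D$ be given by Lemma 2.4 for this $C$, and for $D\in\mathcal D$ let $\gamma(D)$ bound the first coordinate on $D$. The family
$$\{D\cap E:D\in\mathcal D,\ E\in\mathcal E_{\gamma(D)}\}$$
covers $O\setminus R$.

This family is $\sigma$-discrete. Indeed, write $\mathcal D=\bigcup_m\mathcal D_m$ and $\mathcal E_\gamma=\bigcup_j\mathcal E_{\gamma,j}$ as unions of discrete families. Then $\{D\cap E:D\in\mathcal D_m,\ E\in\mathcal E_{\gamma(D),j}\}$ is discrete for each $m$ and $j$. Adding $R$, if it is non-empty, finishes the proof. ∎

## 3. The space of increasing sequences

Let
$$X=\{x\in Y^\omega:x_0<x_1<x_2<\cdots\},$$
with the subspace topology. It is Hausdorff and zero-dimensional.

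Let $\pi_k:X\to Y_k$ be the restriction map, which is continuous and onto. For open $O\subset X$, put
$$O^{(k)}=\bigcup\{W:W\text{ is open in }Y_k\text{ and }\pi_k^{-1}(W)\subset O\}.$$
Then $O=\bigcup_k\pi_k^{-1}(O^{(k)})$, and the operation $O\mapsto O^{(k)}$ preserves finite intersections.

**Lemma 3.1.** *If $\{O_i:i\in I\}$ is a $\Delta$-system of open subsets of $X$, then $\bigcup_iO_i$ is the union of a $\sigma$-discrete family of clopen subsets of $X$, each contained in some $O_i$.*

*Proof.* For each $k$, apply Proposition 2.5 to $\{O_i^{(k)}:i\in I\}$ and take preimages under $\pi_k$. The union of these countably many families is as required. ∎

**Theorem 3.2.** *If $Y$ is club-like, then $X$ has weight $\omega_1$ and satisfies (a)–(d) of Theorem 1.1.*

*Proof.* We take the properties in order.

*Claim 1. Every open subset of $X$ is a countable union of clopen sets. Hence $X$ is perfectly normal.*

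Apply Lemma 3.1 to a family with one member, and note that the union of a discrete family of clopen sets is clopen. It follows that every open set is a cozero set.

*Claim 2. $X$ is collectionwise-normal.*

Let $\{H_i:i\in I\}$ be a non-empty discrete family of closed sets, and put $O_i=X\setminus\bigcup_{j\ne i}H_j$. The $O_i$ form an open cover of $X$, and a $\Delta$-system with root $X\setminus\bigcup_jH_j$. By Lemma 3.1, there is a clopen cover $\bigcup_n\mathcal K_n$ of $X$ such that each $\mathcal K_n$ is discrete and each member meets at most one $H_i$.

The sets
$$K\setminus\bigcup_{m<n}\bigcup\mathcal K_m\qquad(n\in\omega,\ K\in\mathcal K_n)$$
partition $X$ into clopen sets. Let $V_i$ be the union of those which meet $H_i$. Then the $V_i$ are disjoint open sets, and $H_i\subset V_i$.

*Claim 3. $X$ has a $\sigma$-locally countable base of size $\omega_1$.*

For $k\ge1$, $s\in Y_k$ and $n\in\omega$, let
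$$B(s,n)=\{z\in X:z_i\in U_n(s_i)\text{ for all }i<k,\text{ and }z_k>s_{k-1}\}.$$
These sets are open, and the sets $B(\pi_k(x),n)$ form a neighborhood base at $x$.

Let $\mathcal B_k=\{B(s,n):s\in Y_k,\ n\in\omega\}$. The neighborhood $\{z:z_k\le x_k\}$ of $x$ meets $B(s,n)\in\mathcal B_k$ only if all terms of $s$ are below $x_k$. There are only countably many such $s$, so $\mathcal B_k$ is locally countable.

*Claim 4. $X$ is para-Lindelöf.*

Any open cover has a refinement $\bigcup_k\mathcal V_k$ with $\mathcal V_k\subset\mathcal B_k$. By Claim 1, each set $\bigcup\mathcal V_k$ is a countable union of clopen sets. So there is a clopen partition $\{P_j:j\in\omega\}$ of $X$ such that each $P_j$ is contained in some $\bigcup\mathcal V_{k(j)}$. Then $\{V\cap P_j:j\in\omega,\ V\in\mathcal V_{k(j)}\}$ is a locally countable open refinement.

*Claim 5. The cover of $X$ by the open sets $\{x:x_0\le\alpha\}$, $\alpha<\omega_1$, has no $\sigma$-disjoint open refinement.*

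For each $n$, let $\mathcal V_n$ be a disjoint family of open sets on each of which $x_0$ is bounded. For every $k$, the family $\{V^{(k)}:V\in\mathcal V_n\}$ is a disjoint family of null open subsets of $Y_k$. Its union is null by Lemma 2.3.

Intersecting countably many clubs, we get a club $C$ such that $[C]^k\cap V^{(k)}=\emptyset$ for all $k$ and all $V\in\bigcup_n\mathcal V_n$. An increasing sequence from $C$ belongs to no such $V$. So $\bigcup_n\mathcal V_n$ does not cover $X$, which proves Claim 5.

Every open cover of a paracompact Hausdorff space has a $\sigma$-discrete open refinement, so $X$ is not paracompact. In particular $X$ is not second countable, and its weight is $\omega_1$ by Claim 3. ∎

**Remark.** Properties (a)–(c) hold in every subspace of $X$. Perfectly normal collectionwise-normal spaces are hereditarily so, and the proof of Claim 4 applies to any subspace. By [AB], $X$ is also hereditarily a $D$-space.

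## 4. Forcing a club-like topology

It remains to prove the following.

**Theorem 4.1.** *There is a ccc poset $\mathbb P$ which forces that there is a club-like space.*

We add the basic neighborhoods, and the sets $G_\xi$ for all ground model clubs, at the same time.

For each limit ordinal $\beta<\omega_1$, fix an increasing sequence $(\beta_m)_{m\in\omega}$ cofinal in $\beta$, and let $I(\beta,m)=(\beta_m,\beta]$. If $\beta$ is zero or a successor, let $I(\beta,m)=\{\beta\}$.

We use formal *symbols* of two kinds as names for the sets to be added. Each symbol $\lambda$ has a set $A(\lambda)$ of *allowed* points and a set $B(\lambda)\subset A(\lambda)$ of *required* points.

- The *$U$-symbols* are $u(\beta,m)$, for $\beta<\omega_1$ and $m\in\omega$. Here $A=I(\beta,m)$ and $B=\{\beta\}$.
- The *$G$-symbols* are $g(C,\xi)$, for $C$ a club and $\xi<\omega_1$. Here $A=\omega_1\setminus(\xi+1)$ and $B=C\setminus(\xi+1)$.

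We call $\beta$, respectively $\xi$, the *ordinal* of the symbol. A *promise* is a statement of one of the following forms, where $u$ and $v$ are $U$-symbols and $\lambda$ is any symbol.

(P1) $u\subset\lambda$.

(P2) $u\cap v=\emptyset$.

(P3) $u$ meets $g(C,\xi)$ only if $\xi\in F$. Here $F\subset\omega_1$ is finite, and $C$ is a club with $A(u)\cap C=\emptyset$.

A condition $p\in\mathbb P$ consists of:

- a finite set $a_p\subset\omega_1$;
- a finite set $L_p$ of symbols whose ordinals lie in $a_p$;
- for each $\lambda\in L_p$, a set $\lambda^p$ with $B(\lambda)\cap a_p\subset\lambda^p\subset A(\lambda)\cap a_p$;
- a finite set $\Pi_p$ of promises, in which $u,v,\lambda\in L_p$ and $F\subset a_p$, and which are true when each symbol $\lambda\in L_p$ is interpreted as $\lambda^p$.

In the last item, (P3) is understood to range over those $\xi$ for which $g(C,\xi)\in L_p$. Let $E_p$ be the finite set of clubs mentioned in $L_p$ or in $\Pi_p$.

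Put $q\le p$ if $a_p\subset a_q$, $L_p\subset L_q$, $\Pi_p\subset\Pi_q$, and $\lambda^q\cap a_p=\lambda^p$ for all $\lambda\in L_p$.

Any new point $z$ can be added to a condition, by putting it in $\lambda$ just when $z\in B(\lambda)$. It then belongs to no $U$-symbol, so no promise is violated. Any new symbol $\lambda$ whose ordinal is in $a_p$ can also be added, with interpretation $B(\lambda)\cap a_p$. This respects (P3), because $A(u)\cap C=\emptyset$ there.

Given a generic filter, let $U(\beta,m)$ and $G(C,\xi)$ be the unions of the interpretations of $u(\beta,m)$ and $g(C,\xi)$. These sets contain their required points and consist of allowed points. They satisfy every promise made by a condition in the filter.

**Lemma 4.2.** *The sets $U(\beta,m)$ form a base for a topology satisfying (Y1). For every ground model club $C$, the sets $G(C,\xi)$ are clopen, and each point outside $C$ has a neighborhood meeting $G(C,\xi)$ for only finitely many $\xi$.*

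*Proof.* Suppose $\beta\in a_p$. Choose $m$ with $u=u(\beta,m)\notin L_p$, and add $u$ with interpretation $\{\beta\}$. We may then promise $u\subset\lambda$ for every $\lambda\in L_p$ with $\beta\in\lambda^p$. We may also promise $u\cap v=\emptyset$ for every $U$-symbol $v\in L_p$ with $\beta\notin v^p$.

By genericity, the $U(\beta,m)$ form a base of clopen sets, $\{U(\beta,m):m\in\omega\}$ is a base at $\beta$, and each $G(C,\xi)$ is open. Since $U(\beta,m)\subset I(\beta,m)$, the topology is finer than the order topology.

If $\beta\notin C$, take $m$ so large that also $I(\beta,m)\cap C=\emptyset$. We may then make the promise (P3) for $u$, $C$ and
$$F=\{\xi:g(C,\xi)\in L_p\text{ and }\beta\in g(C,\xi)^p\}.$$
So $\beta$ has a neighborhood which meets $G(C,\xi)$ for only finitely many $\xi$, and only when $\beta\in G(C,\xi)$. If instead $\beta\in C\setminus G(C,\xi)$, then $\beta\le\xi$, so $U(\beta,0)$ misses $G(C,\xi)$. Thus each $G(C,\xi)$ is closed. ∎

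The next lemma gives both the ccc and (Y2). Roughly, it says that finitely many of the sets $G(C,\xi)$ are the only obstacle to placing a given point close to some $\delta$ from a stationary set. We write $a_\delta$ for $a_{p_\delta}$, and similarly for $L$, $\Pi$ and $E$.

**Lemma 4.3.** *Let $S$ be a stationary set of limit ordinals, and for $\delta\in S$ let $p_\delta$ be a condition with $\delta\in a_\delta$. Then there are $\varepsilon\in S$, $\eta<\varepsilon$, and a set $K\subset L_\varepsilon$ of $G$-symbols such that, for every $q\le p_\varepsilon$, some $\delta\in S$ above $\varepsilon$ satisfies the following.*

(a) *$q$ and $p_\delta$ are compatible.*

(b) *Suppose $x\in a_q$, $x>\eta$, and $x\in\lambda^q$ for all $\lambda\in K$. Then $q$ and $p_\delta$ have a common extension $r$ such that, for all $\lambda\in L_\delta$, $x\in\lambda^r$ iff $\delta\in\lambda^{p_\delta}$.*

*Proof.* We first thin out $S$. Let $\{C_\iota:\iota<\omega_1\}$ be a list of clubs including all members of $\bigcup_{\delta\in S}E_\delta$, and put $\mathcal C_\delta=\{C_\iota:\iota<\delta\}$. Intersecting $S$ with a club, assume that each $\delta\in S$ belongs to every member of $\mathcal C_\delta$, and that $a_\gamma\subset\delta$ and $E_\gamma\subset\mathcal C_\delta$ for all $\gamma\in S\cap\delta$.

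By the pressing-down lemma, we may further assume that there are $\eta<\min S$, a finite set $a^*\subset\eta+1$, and a finite set $E^*$ such that, for all $\delta\in S$:

(1) $a_\delta\cap\delta=a^*$ and $E_\delta\cap\mathcal C_\delta=E^*$;

(2) if $u\in L_\delta$ is a $U$-symbol and $\delta\in A(u)$, then $(\eta,\delta]\subset A(u)$;

(3) if $C\in E_\delta$ and $\delta\notin C$, then $C\cap(\eta,\delta]=\emptyset$.

In particular, every $\delta\in S$ belongs to every member of $E^*$, and the sets $E_\delta\setminus E^*$ are pairwise disjoint.

Finally, we may assume that the $p_\delta$ are isomorphic in the following sense, since there are only countably many isomorphism types. Let $\varepsilon=\min S$. For each $\delta\in S$, there are an order-preserving bijection $a_\delta\to a_\varepsilon$ and a bijection $E_\delta\to E_\varepsilon$ which fix $a^*$ and $E^*$ pointwise. We denote these maps, and the maps they induce, by a prime. They carry $L_\delta$ onto $L_\varepsilon$, $\Pi_\delta$ onto $\Pi_\varepsilon$, and each $\lambda^{p_\delta}$ onto $(\lambda')^{p_\varepsilon}$. Moreover,

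(4) $A(\lambda)\cap(\eta+1)=A(\lambda')\cap(\eta+1)$ for all $\lambda\in L_\delta$.

For (4), note that these sets are intervals in the countable ordinal $\eta+1$.

Call $\lambda\in L_\delta$ a *root symbol* if $\lambda'=\lambda$. This means that its ordinal is in $a^*$ and its club, if it has one, is in $E^*$. The root symbols do not depend on $\delta$. Let $K$ be the set of root $G$-symbols.

Now let $q\le p_\varepsilon$. Choose $\delta\in S$ with $a_q\subset\delta$ and $E_q\cap E_\delta=E^*$. Then $a_q\cap a_\delta=a^*$, and $L_q\cap L_\delta$ is the set of root symbols. We construct $r$ for a point $x$ as in (b). For (a), omit everything that concerns $x$.

Let $a_r=a_q\cup a_\delta$, $L_r=L_q\cup L_\delta$ and $\Pi_r=\Pi_q\cup\Pi_\delta$. For $(z,\lambda)\in a_q\times L_q$, decide whether $z\in\lambda^r$ as $q$ does. For $(z,\lambda)\in a_\delta\times L_\delta$, decide it as $p_\delta$ does. These rules agree where both apply. For each remaining pair, put $z\in\lambda^r$ iff one of the following holds:

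- $z\in B(\lambda)$;
- $z\le\eta$, $\lambda\in L_\delta$ and $z\in(\lambda')^q$;
- $z=x$, $\lambda\in L_\delta$ and $\delta\in\lambda^{p_\delta}$.

All required points are included. Only allowed points are included, too. For the second clause this follows from (4). For the third, it follows from (2) if $\lambda$ is a $U$-symbol. If $\lambda=g(C,\xi)$ and $\delta\in\lambda^{p_\delta}$, then $\xi<\delta$, so $\xi\le\eta<x$.

*Claim 1. Let $z\in a_r$, $z\le\eta$ and $\lambda\in L_\delta$. If $z\in(\lambda')^q$, then $z\in\lambda^r$. The converse holds unless $\lambda=g(C,\xi)$ with $z\in C$.*

This is trivial if $\lambda$ is a root symbol, and follows from the isomorphism if $z\in a^*$. Otherwise it follows from the definition of $\lambda^r$, since $z$ is then not the ordinal of $\lambda$.

*Claim 2. For $\lambda\in L_\delta$, $x\in\lambda^r$ iff $\delta\in\lambda^{p_\delta}$.*

A root $U$-symbol allows no point above $\eta$, so it contains neither $x$ nor $\delta$. A root $G$-symbol contains $x$ by hypothesis, and contains $\delta$ because $\delta$ is a required point.

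For any other $\lambda$, we need only check that $x\in B(\lambda)$ implies $\delta\in\lambda^{p_\delta}$. Since $x\notin a_\delta$, such a $\lambda$ has the form $g(C,\xi)$ with $x\in C$ and $\xi<x$. By (3), $\delta\in C$, so $\delta\in B(\lambda)$.

*Claim 3. The promises of $q$ hold in $r$.*

If $u\in L_q$ is a $U$-symbol, then $u^r\subset a_r\cap\delta=a_q$, so $u^r=u^q$. This takes care of (P1) and (P2), and of (P3) as far as symbols in $L_q$ are concerned. Suppose $C\in E_q$ and $g(C,\xi)\in L_\delta\setminus L_q$. Then $C\in E^*$, so $\xi\ge\delta$. Hence $g(C,\xi)^r$ misses $u^r$.

*Claim 4. The promises of $p_\delta$ hold in $r$.*

Consider a promise in $\Pi_\delta$, with first symbol $u$, and let $z\in u^r$. We check that $z$ does not violate it. By the definition of $r$, there are just three cases.

*Case 1: $z\ge\delta$.* Then $z\in a_\delta$, so there is no violation involving only symbols in $L_\delta$. In (P3), suppose $g(C,\xi)\in L_q\setminus L_\delta$. Then $z\in g(C,\xi)^r$ would imply $z\in C$, whereas $A(u)\cap C=\emptyset$.

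*Case 2: $z\le\eta$.* By Claim 1, $z\in(u')^q$. The primed promise belongs to $\Pi_\varepsilon\subset\Pi_q$. So (P1) and (P2) follow from Claim 1.

For (P3), suppose $z\in g(C,\xi)^r$. Then $\xi<z\le\eta$, and $z\notin C$ because $z\in A(u)$. If $g(C,\xi)\in L_\delta$, then $\xi\in a^*$, and Claim 1 gives $z\in g(C',\xi)^q$. If $g(C,\xi)\in L_q$, then $C\in E^*$, so $C'=C$ and the same conclusion holds. The primed promise now gives $\xi\in F'$. Since $\xi\le\eta$, it follows that $\xi\in F$.

*Case 3: $z=x$.* By Claim 2, $\delta\in u^{p_\delta}$, and there is no violation involving only symbols in $L_\delta$. In (P3), we have $\delta\in A(u)$, so $\delta\notin C$. Hence $C\notin E^*$, and therefore $C\notin E_q$. So every symbol of the form $g(C,\xi)$ in $L_r$ belongs to $L_\delta$.

Thus $r$ is a condition. It extends $q$ and $p_\delta$ by construction, and Claim 2 gives (b). ∎

*Proof of Theorem 4.1.* Given conditions $p_\delta$ for the limit ordinals $\delta<\omega_1$, extend them so that $\delta\in a_\delta$. Lemma 4.3(a), with $q=p_\varepsilon$, shows that two of them are compatible. So $\mathbb P$ is ccc.

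Consequently $\omega_1$ is preserved, and every club in the extension contains a ground model club (see [K]). By Lemma 4.2, the generic topology satisfies (Y1) and (Y3).

For (Y2), suppose $p$ forces that $\dot O$ is open and stationary. In the ground model, let $S$ be the set of limit ordinals $\delta$ for which there are $p_\delta\le p$ and $m_\delta\in\omega$ with
$$u(\delta,m_\delta)\in L_{p_\delta}\quad\text{and}\quad p_\delta\Vdash U(\delta,m_\delta)\subset\dot O.$$
Since $p$ forces every limit ordinal in $\dot O$ to lie in $S$, the set $S$ is stationary. Choose such $p_\delta$ and $m_\delta$ for each $\delta\in S$, and let $\varepsilon$, $\eta$ and $K$ be given by Lemma 4.3. Let $\dot P$ name the set
$$\{x<\omega_1:x>\eta\text{ and }x\in G(C,\xi)\text{ whenever }g(C,\xi)\in K\}.$$
As $K$ is finite, this set is forced to be clopen and to contain a club.

We show that $p_\varepsilon$ forces $\dot P\subset\dot O$. If not, some $q\le p_\varepsilon$ forces some ordinal $x$ to lie in $\dot P\setminus\dot O$. We may assume $x\in a_q$. Then $x>\eta$, and $x\in\lambda^q$ for all $\lambda\in K$. By Lemma 4.3(b), there are $\delta\in S$ and $r\le q,p_\delta$ with $x\in u(\delta,m_\delta)^r$. So $r$ forces $x\in U(\delta,m_\delta)\subset\dot O$, a contradiction.

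Since $p_\varepsilon\le p$, (Y2) follows by genericity. ∎

Theorems 3.2 and 4.1 together prove Theorem 1.1.

**Remark.** Being perfectly normal, $X$ is countably paracompact, and by (d) it has no $\sigma$-disjoint base. So the example does not decide whether there is a Dowker space with a point-countable base, or whether every normal space with a $\sigma$-disjoint base is paracompact.
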